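# Spaces of SL(2)-orbits and compactifications by manifolds with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a real analytic manifold with corners whose interior is the classifying space of graded-polarized mixed Hodge structures and whose arithmetic quotients are compact. A log modification of the space of SL(2)-orbits of Kato, Nakayama and Usui is injectively immersed in it, so the SL(2)-orbit theorem in several variables holds in this manifold. We determine exactly when the modification can be omitted.

## §0. Introduction

**0.1.** We begin with pure Hodge structures. Let $D$ be a Griffiths domain. Kato and Usui ([KU1], [KU2]) constructed two real enlargements of $D$.

1. The Borel–Serre space $D_{\rm BS}$ is a real analytic manifold with corners, and its arithmetic quotients are compact.
2. The space $D_{{\rm SL}(2)}$ contains the limits given by the SL(2)-orbit theorem ([Sc], [CKS]), but need not be locally compact.

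After taking the limit of all log modifications, they are joined by a continuous injection $D_{{\rm SL}(2),\rm val}\to D_{\rm BS,val}$.

**0.2.** From now on, $D$ classifies mixed Hodge structures with polarized graded quotients. Kato, Nakayama and Usui generalized $D_{\rm BS}$ in [KNU1] and $D_{{\rm SL}(2)}$ in [KNU2]. The main results of [KNU2] are as follows.

- The set $D_{{\rm SL}(2)}$ has two structures $D^I_{{\rm SL}(2)}\to D^{II}_{{\rm SL}(2)}$ of a space with real analytic functions and a log structure (Theorem 3.2.10).
- The second is proper over ${\rm spl}(W)\times D_{{\rm SL}(2)}({\rm gr}^W)$, and $G_{\mathbf Z}$ acts properly on both (Theorems 3.5.16, 3.5.17).
- Nilpotent orbits extend to real analytic maps into these spaces (Theorem 4.1.1).

In the mixed case, however, $D_{{\rm SL}(2),\rm val}\to D_{\rm BS,val}$ can be discontinuous ([KNU2], 3.8.3). The remedy in [KNU4] is to change the source to a space $D^\star_{{\rm SL}(2),\rm val}$. Nilpotent orbits are shown there to extend to it when the monodromy cone has rank one or the degeneration is mild.

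We change the target instead. This gives one space with the advantages of both spaces in 0.1, with no restriction on the degeneration.

**0.3.** A point $p\in D_{{\rm SL}(2)}$ has a set $\Phi=\overline{\mathcal W}(p)$ of rational weight filtrations on ${\rm gr}^W$. We call $p$ and $\Phi$ *parabolic* if the stabilizer of $\Phi$ in $G({\rm gr}^W)^\circ$ is a parabolic subgroup. The parabolic points form an open set, which contains all points of rank at most one.

A system $\Sigma$ of subdivisions of the cones $\mathbf R_{\ge0}^\Phi$ defines a log modification $D^{II}_{{\rm SL}(2)}[\Sigma]\to D^{II}_{{\rm SL}(2)}$. It is proper, surjective, and an isomorphism over $D$ (see 1.2.1).

**Theorem A.** *For any Hodge type there exist a real analytic manifold with corners $\bar D$ with interior $D$, a system $\Sigma$, and a map*
$$\iota:D^{II}_{{\rm SL}(2)}[\Sigma]\to\bar D$$
*extending the identity of $D$, with the following properties.*

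(i) *The group $G^\circ_{\mathbf Q}$ acts real analytically on $\bar D$. Every subgroup $\Gamma\subset G^\circ_{\mathbf Z}$ acts properly. If $\Gamma$ has finite index, $\Gamma\backslash\bar D$ is compact. If $\Gamma$ is neat, $\Gamma\backslash\bar D$ is a real analytic manifold with corners.*

(ii) *The map $\iota$ is an injective $G^\circ_{\mathbf Q}$-equivariant immersion.*

(iii) *Over the parabolic points, the modification is an isomorphism and $\iota$ is an embedding.*

(iv) *The universal Hodge filtration extends over $\bar D$ after inverting the boundary coordinates.*

**0.4.** One would like to dispense with $\Sigma$. The next two theorems settle when this is possible. The roots of $G({\rm gr}^W)$ cut $\mathbf R^\Phi_{\ge0}$ into a fan $\Sigma^0_\Phi$, which is the trivial subdivision exactly when $\Phi$ is parabolic. Our $\Sigma_\Phi$ is a toric desingularization of $\Sigma^0_\Phi$.

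**Theorem B.** *Let $*=I$ or $II$, and let $\Sigma'$ be a system such that some $\Sigma'_\Phi$ does not refine $\Sigma^0_\Phi$. Then there are $q\in D^*_{{\rm SL}(2)}[\Sigma']$ and a nilpotent $E\in\mathfrak g_{\mathbf Q}$ with $\exp(E)q\ne q$ such that every continuous map from $D^*_{{\rm SL}(2)}[\Sigma']$ to a regular space is constant on $\exp(\mathbf QE)q$.*

**Theorem C.** *Let $\Gamma\subset G^\circ_{\mathbf Z}$ have finite index. The following are equivalent.*

1. *All points of $D_{{\rm SL}(2)}$ are parabolic.*
2. *$D^{II}_{{\rm SL}(2)}$ itself embeds equivariantly in a manifold with corners satisfying Theorem A (i).*
3. *$\Gamma\backslash D^{II}_{{\rm SL}(2)}$ is a subspace of a compact Hausdorff space.*
4. *$D^{II}_{{\rm SL}(2)}$ is a regular space.*
5. *$D^{II}_{{\rm SL}(2)}$ has a continuous equivariant map to a regular space on which $\Gamma$ acts properly.*
6. *For each $w$ and each SL(2)-orbit in one variable on ${\rm gr}^W_w$ with rational weight filtration, all Jordan blocks of $N$ of size $>1$ have the same size.*

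For example, these conditions fail for the Hodge numbers $(1,2,2,1)$. In that case the Hausdorff space $\Gamma\backslash D_{{\rm SL}(2)}$ has no Hausdorff compactification.

**0.5.** Different SL(2)-orbits over one Borel–Serre corner can require different subdivisions of that corner and different rescalings of the invariant $\delta$. We first cut the corners apart by blow-ups which avoid all SL(2)-orbits. A convexity property of SL(2)-orbits (Proposition 2.1.3) then shows that the requirements on each piece are compatible.

The comparison with $D_{\rm BS}$ in the pure case, and its relation to parabolic stabilizers, go back to [KU1], §6 and [KU2]. Subdivision by roots is used in [KNU4], §2. We also use the generalized blow-ups of Kottke and Melrose [KM], and our convex function is an instance of the extension of a submodular function due to Lovász [L]. The space $\bar D$ depends on choices, and we obtain the action only of the identity component of $G$.

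**0.6.** §1 contains preliminaries. We construct $\bar D$ in §2 and compare it with $D_{{\rm SL}(2)}$ in §3. In §4 we treat nilpotent orbits and Hodge filtrations.

### Notation

We fix $(H_0,W,(\langle\ ,\ \rangle_w)_w,(h^{p,q}))$ and use $D$, $G_A$, $\mathfrak g_A$, $\mathfrak g_{\mathbf R,u}$ and ${\rm spl}(W)$ as in [KNU2]. Put
$$D'=D({\rm gr}^W),\qquad G'=G({\rm gr}^W),\qquad \mathfrak g'=\mathfrak g_{\mathbf R}({\rm gr}^W).$$
The superscript $\circ$ denotes the algebraic identity component, defined by $\det=1$ on every ${\rm gr}^W_w$. Thus $G^\circ_{\mathbf Z}$ has finite index in $G_{\mathbf Z}$ and contains all its neat subgroups.

By [KNU2], 1.2.5, a point of $D$ is uniquely $s\theta(r,\delta)$, with $s\in{\rm spl}(W)$, $r\in D'$ and $\delta\in\mathcal L(r)$. These are real analytic coordinates. The space $L=\mathcal L(r)$ is graded in weights $\le-2$. We write $c\circ\delta=\sum_wc^w\delta_w$ for $c>0$. Adding the limits $0\circ\delta$ for $\delta\neq0$ gives a compact real analytic manifold with boundary $\bar L$ ([KNU1], §7).

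Regular spaces are assumed Hausdorff. A morphism is an *embedding* if it identifies its source with a subset of its target, carrying the induced topology, the restricted real analytic functions and the inverse image log structure. It is an *immersion* if this holds locally on the source.

## §1. Basic facts

### §1.1. SL(2)-orbits on ${\rm gr}^W$

**1.1.1.** For $r\in D'$, let $T_r\in\mathfrak g'_{\mathbf C}$ act by $p-q$ on the Hodge component of type $(p,q)$. Let $X^*$ be the adjoint of $X$ for the Hodge metric at $r$, and put $\|X\|^2={\rm tr}(XX^*)$. Let $K_r\subset G'_{\mathbf R}$ be the isometry group of this metric, and $K'_r\subset K_r$ the stabilizer of $r$.

A *graded orbit of rank $n$ at $r$* is an SL(2)-orbit $(\rho,\varphi)$ on ${\rm gr}^W$ in $n\ge0$ variables, with $\varphi(\mathbf i)=r$ and $\rho$ non-trivial on each factor ([KNU2], 3.5.1). It is determined by $\rho$ and $r$. We impose no rationality.

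Let $N_j,Y_j,N_j^+$ be its standard triples, so that $[Y_j,N_j]=-2N_j$. The differential of $\rho$ is a morphism of Hodge structures at $\mathbf i$ and $r$. Hence
$$T_r=T^0+i\sum_j(N_j-N_j^+),\qquad Y_j^*=Y_j,\qquad N_j^*=N_j^+,\qquad {\rm ad}(T_r)^2Y_j=4Y_j,\tag{1}$$
where $T^0$ commutes with $\rho$.

**1.1.2.** Put $Y^{(j)}=Y_1+\dots+Y_j$ and
$$Y_\rho(a)=\sum_ja_jY^{(j)}=\sum_jb_jY_j\quad(a\in\mathbf R^n,\ b_j=a_j+\dots+a_n),\qquad \tilde\rho(t)=\prod_jt_j^{Y^{(j)}}.$$
Write $\mathfrak g'=\bigoplus_{m\in\mathbf Z^n}\mathfrak g'_m$ for the decomposition under $\tilde\rho$. We call $m$ a *weight* if $\mathfrak g'_m\ne0$.

The operator $Y^{(j)}$, shifted by $w$ on ${\rm gr}^W_w$, splits the $j$-th weight filtration. We call $\rho$ *rational* if the set $\Phi$ of these filtrations is rational. The sets so obtained are the admissible sets of [KNU2], 3.2.2. We identify $\Phi$ with $\{1,\dots,n\}$. This order is intrinsic, since $\|Y^{(j)}\|$ increases strictly with $j$.

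The stabilizer of $\Phi$ has Lie algebra $\bigoplus_{m\le0}\mathfrak g'_m$. So $\Phi$ is parabolic if and only if no weight has both a positive and a negative entry.

For $A=\{j_1<\dots<j_k\}$, the *face* $\rho_A$ is the graded orbit at $r$ whose $l$-th factor acts diagonally through the factors $j_{l-1}<j\le j_l$ of $\rho$, where $j_0=0$. The map $Y_{\rho_A}$ is the restriction of $Y_\rho$ to $\mathbf R^A$.

**Lemma 1.1.3.** *Let $\rho,\rho'$ be graded orbits at $r$, and let all entries of $a$ and $a'$ be positive. If $Y_\rho(a)=Y_{\rho'}(a')$, then $\rho=\rho'$ and $a=a'$.*

*Proof.* We have $b_1>\dots>b_n>0$. By 1.1.1 (1), the positive eigenvalues of ${\rm ad}\,Y_\rho(a)$ which occur in $T_r$ are the $2b_j$, with components $-iN_j^+$. These recover $n$, $a$, $N_j^+$ and $N_j=(N_j^+)^*$. ∎

**Lemma 1.1.4.** (i) *There are finitely many $G'_{\mathbf R}$-conjugacy classes of graded orbits.*

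(ii) *A rational graded orbit is conjugate to one with the same $\Phi$ and with $\tilde\rho$ defined over $\mathbf Q$.*

(iii) *A graded orbit is conjugate to a rational one if and only if, for each even $w$, the fixed space of $\tilde\rho$ in ${\rm gr}^W_w$ has codimension at most twice the Witt index of $\langle\ ,\ \rangle_w$ over $\mathbf Q$.*

*Proof.* (i) Write $S^k$ for the $k$-th symmetric power of the standard representation. Each ${\rm gr}^W_w$ is an orthogonal sum of spaces $(S^{k_1}\boxtimes\dots\boxtimes S^{k_n})\otimes V_k$, where the multiplicity spaces $V_k$ are polarized real Hodge structures. These are determined up to isomorphism by their Hodge numbers, for which there are finitely many possibilities.

(ii) The centralizer of $\tilde\rho$ is a Levi subgroup of the stabilizer of $\Phi$. Conjugate it to a rational Levi subgroup by a real element of the unipotent radical. The image of $\tilde\rho$ in the reductive quotient is rational, since it acts by scalar characters on the multigraded pieces of $\Phi$. So the conjugate of $\tilde\rho$ is rational.

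(iii) If $\tilde\rho$ is rational, its lexicographically positive weight spaces in ${\rm gr}^W_w$ span a rational isotropic subspace. With (ii), this proves necessity. Conversely, the orthogonal complement of the fixed space has a hyperbolic basis of weight vectors. By Witt's theorem, a real isometry carries this basis to a rational one. ∎

### §1.2. Subdivisions and log modifications

**1.2.1.** A *system* $\Sigma'$ assigns to each admissible $\Phi$ a finite rational subdivision $\Sigma'_\Phi$ of $\mathbf R^\Phi_{\ge0}$. We require compatibility with subsets of $\Phi$ and with the action of $G^\circ_{\mathbf Q}$.

The space $D^{II}_{{\rm SL}(2)}$ is covered by the regular open sets
$$D^{II}_{{\rm SL}(2)}(\Phi)=\{p\mid\overline{\mathcal W}(p)\subset\Phi\}.$$
Each has a distance to the boundary $\beta:D^{II}_{{\rm SL}(2)}(\Phi)\to\mathbf R_{\ge0}^\Phi$, unique up to positive units ([KNU2], §3.2).

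Pull back the real toric variety $|{\rm toric}|(\Sigma'_\Phi)\to\mathbf R^\Phi_{\ge0}$ by $\beta$. The resulting log modifications ([KNU2], 3.1.12) glue to a space $D^{II}_{{\rm SL}(2)}[\Sigma']$ with an action of $G^\circ_{\mathbf Q}$. We replace its structure sheaf by its image in the sheaf of real valued functions. This changes nothing where the subdivision is trivial. We define $D^I_{{\rm SL}(2)}[\Sigma']$ by base change.

**1.2.2.** For a graded orbit $\rho$, let $\Sigma^0_\rho$ be the subdivision of $\mathbf R^n_{\ge0}$ by the hyperplanes $\langle m,a\rangle=0$, where $m$ runs over the non-zero weights.

The *type* of $\rho$ is the family of characters of $\tilde\rho$ on the ${\rm gr}^W_w$. It determines $\Sigma^0_\rho$, and it is determined by $\Phi$. For objects depending only on the type, we use the subscripts $\rho$ and $\Phi$ interchangeably.

**Lemma 1.2.3.** *One can choose unimodular subdivisions $\Sigma_\rho$ of $\Sigma^0_\rho$ and functions $\psi_\rho$ on $\mathbf R^n_{\ge0}$, depending only on the type and compatible with faces, with the following properties.*

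1. *If $\Sigma_\rho^0$ is trivial, so is $\Sigma_\rho$.*
2. *If $\sigma\in\Sigma_\rho$ is contained in $\kappa\in\Sigma^0_\rho$, there is a linear form which is $\le\psi_\rho$ on $\kappa$, with equality exactly on $\sigma$.*

*Proof.* There are finitely many types. Distinct faces of one orbit have distinct types, because the numbers $\|Y^{(j)}\|$ are distinct. So the fans $\Sigma^0_\rho$ glue to a finite conical complex with integral structure.

Apply toric desingularization by star subdivisions ([KKMS], Chapter II, §2; [CLS], Theorem 11.1.9). One first subdivides at the existing rays, and then at interior lattice points of non-unimodular cones. No unimodular cone is changed, which gives (1). Each step is projective, and a strictly convex support function of the composite gives (2). ∎

We fix these choices. The system $\Sigma=(\Sigma_\Phi)$ is the one in Theorem A.

### §1.3. Borel–Serre spaces

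**1.3.1.** We recall the Borel–Serre space $M_0=D'_{\rm BS}$ ([BS], §§5–9; [KU1], §§2, 5).

For a rational parabolic subgroup $P$ of $G'^\circ$, let $A_P$ be the identity component of the real points of the maximal $\mathbf Q$-split central torus of $P/P_u$. The inverses of the simple roots of $P_u$ identify $A_P$ with $\mathbf R_{>0}^{\Delta(P)}$, and its Lie algebra $\mathfrak a_P$ with $\mathbf R^{\Delta(P)}$. Put $\mathfrak a_P^+=\mathbf R_{\ge0}^{\Delta(P)}$.

The rational parabolic subgroups $Q\supset P$ correspond to the subsets $\Delta(Q)\subset\Delta(P)$, and $\mathfrak a_Q^+$ is the corresponding face of $\mathfrak a_P^+$. These subgroups are pairwise non-conjugate under $G'^\circ_{\mathbf Q}$. If $P$ is minimal, they represent all conjugacy classes.

For $r\in D'$, the group $A_P$ has a unique self-adjoint lift $u\mapsto u_r\in P_{\mathbf R}$. Denote the lifts of $\mathfrak a_P$ and $\mathfrak a_P^+$ by $\mathfrak a_{P,r}$ and $\mathfrak a^+_{P,r}$. The geodesic action $u*r=u_rr$ commutes with $P_{\mathbf R}$ and makes $D'$ a principal bundle over $e(P)=A_P\backslash D'$.

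The space $M_0=\bigsqcup_Pe(P)$ is a real analytic manifold with corners, covered by the open sets
$$M_0(P)=D'\times^{A_P}\mathbf R_{\ge0}^{\Delta(P)}=\bigsqcup_{Q\supset P}e(Q).$$
In $M_0(P)$, the closure $F_Q$ of $e(Q)$ is given by $u_\alpha=0$ for $\alpha\in\Delta(Q)$. The group $G'_{\mathbf Q}$ acts on $M_0$, and its arithmetic subgroups act properly with compact quotient.

For $Y\in\mathfrak g'$ diagonalizable over $\mathbf R$, let $P(Y)$ be the parabolic subgroup whose Lie algebra is the sum of the non-positive eigenspaces of ${\rm ad}\,Y$. An element $Y\in\mathfrak a_{P,r}^+$ is interior if and only if $P(Y)=P$.

**Lemma 1.3.2.** *Let $\rho$ be a rational graded orbit at $r$, let $\sigma\in\Sigma_\rho$, and let $a^0$ be an integral point of the relative interior of $\sigma$. Then $P=P(Y_\rho(a^0))$ is rational, and $Y_\rho(\sigma)\subset\mathfrak a^+_{P,r}$.*

*Proof.* Let $a\in\sigma$ be integral. On each ${\rm gr}^W_w$, the increasing filtration defined by $Y_\rho(a)$ consists of sums of intersections of steps of members of $\Phi$. It is therefore rational, and so is its stabilizer $Q=P(Y_\rho(a))$. The operator $Y_\rho(a)$ is the self-adjoint lift of the grading element in $\mathfrak a_Q^+$.

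Since $\Sigma_\rho$ refines $\Sigma^0_\rho$, the inequality $\langle m,a^0\rangle\le0$ implies $\langle m,a\rangle\le0$ for every weight $m$. Thus $Q\supset P$. ∎

## §2. The space $\bar D$

### §2.1. Vertices and their heights

**2.1.1.** A *vertex at $r$* is an element $Y=Y_\rho(a)$, where $\rho$ is any graded orbit at $r$ and $a$ is the primitive generator of a ray of $\Sigma_\rho$. Put
$$e(Y)=\sum_ja_j,\qquad\psi(Y)=\psi_\rho(a).$$
We call $e(Y)$ the *exponent*. Both numbers depend only on $(r,Y)$: pass to the face given by the support of $a$, and apply Lemma 1.1.3.

For a self-adjoint $Y\in\mathfrak g'$, let $T_r^{Y>x}$ be the sum of the components of $T_r$ with ${\rm ad}\,Y$-eigenvalue $>x$. Put
$$\ell_r(Y)=-\int_0^\infty\|T_r^{Y>x}\|^4\,dx.$$
The *height* of a vertex is $\eta(Y)=\ell_r(Y)+\varepsilon\psi(Y)$, for a constant $\varepsilon>0$ chosen below.

Heights and exponents are invariant under conjugation of $(r,Y)$ by $G'_{\mathbf R}$. The coordinates of a vertex in $\mathfrak a_{P,r}^+$ are eigenvalues of ${\rm ad}\,Y$, hence bounded integers. So these vertices form a finite subset of $\mathbf N^{\Delta(P)}$.

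**2.1.2.** A *corner datum* $(\rho,r,\sigma)$ consists of a rational graded orbit $\rho$ at $r$ and a cone $\sigma\in\Sigma_\rho$ which meets $\mathbf R^n_{>0}$. We write $a^1,\dots,a^d$ for the primitive generators of $\sigma$, and put
$$a^0=a^1+\dots+a^d,\qquad Y^0=Y_\rho(a^0),\qquad P=P(Y^0).$$

**Proposition 2.1.3.** *If $\varepsilon$ is sufficiently small, then for every corner datum there is a linear form $\xi$ on $\mathfrak a_{P,r}$ such that*
$$\xi(Y)\le\eta(Y)\quad\text{for all vertices }Y\in\mathfrak a_{P,r}^+\text{ at }r,$$
*with equality exactly for $Y=Y_\rho(a^1),\dots,Y_\rho(a^d)$.*

*Proof.* The assertion is invariant under $G'^\circ_{\mathbf Q}$ and, for fixed $P$, under $P_{\mathbf R}$. The latter has finite index in the normalizer of $P$ in $G'_{\mathbf R}$. By Lemma 1.1.4 (i) there are thus finitely many cases, and it suffices to treat one.

Decompose $T_r=\sum_\chi T_\chi$ under $\mathfrak a_{P,r}$. This decomposition is orthogonal, and each $\chi$ has constant sign on $\mathfrak a^+_{P,r}$. Let $\mathcal X$ be the set of $\chi$ with $T_\chi\ne0$ and $\chi(Y^0)>0$. For $Y\in\mathfrak a^+_{P,r}$ we have
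$$\ell_r(Y)=-\sum_{\chi,\chi'\in\mathcal X}\|T_\chi\|^2\|T_{\chi'}\|^2\min(\chi(Y),\chi'(Y)).$$

Replace each minimum by whichever of $\chi,\chi'$ is smaller at $Y^0$, or by their mean if they agree at $Y^0$. This gives a linear form $\ell^0\le\ell_r$. Equality holds at $Y$ if and only if
$$\chi(Y^0)\le\chi'(Y^0)\ \Longrightarrow\ \chi(Y)\le\chi'(Y)\qquad(\chi,\chi'\in\mathcal X).\tag{1}$$

**Claim.** *Let $Y\in\mathfrak a^+_{P,r}$ satisfy ${\rm ad}(T_r)^2Y=4Y$. Then (1) holds if and only if $Y\in Y_\rho(\mathbf R^n_{\ge0})$.*

Write $Y^0=\sum b^0_jY_j$, with $b_1^0>\dots>b_n^0>0$. By 1.1.1 (1), the sets $\mathcal X_j=\{\chi\in\mathcal X\mid\chi(Y^0)=2b_j^0\}$ are non-empty and partition $\mathcal X$, and
$$\sum_{\chi\in\mathcal X_j}T_\chi=-iN_j^+.$$
So (1) holds if and only if there are $b_1\ge\dots\ge b_n\ge0$ with $[Y,N_j^+]=2b_jN_j^+$ for all $j$. This is true for $Y\in Y_\rho(\mathbf R^n_{\ge0})$.

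Conversely, suppose such $b_j$ exist. Taking adjoints gives $[Y,N_j]=-2b_jN_j$. Also $[Y,T^0]=0$, because $T^0$ centralizes the interior element $Y^0$. Hence $Y-\sum b_jY_j$ commutes with $T_r$. But ${\rm ad}(T_r)^2$ multiplies it by $4$, so it is zero. This proves the claim.

Let $\kappa\in\Sigma_\rho^0$ contain $a^0$ in its relative interior. Take the linear form given by Lemma 1.2.3 (2) for $\sigma\subset\kappa$. Transport it by the injection $Y_\rho$ and extend it to a linear form $\psi^0$ on $\mathfrak g'$. Put $\xi=\ell^0+\varepsilon\psi^0$.

Let $Y\in\mathfrak a^+_{P,r}$ be a vertex. If $\ell^0(Y)<\ell_r(Y)$, then $\xi(Y)<\eta(Y)$ for small $\varepsilon$. By the claim, the remaining vertices are exactly those of the form $Y_\rho(a)$ with $a\ge0$.

For such a vertex, Lemma 1.1.3 shows that $a$ is the primitive generator of a ray of $\Sigma_\rho$ and that $\psi(Y)=\psi_\rho(a)$. Since ${\rm ad}\,Y$ is non-positive on ${\rm Lie}\,P$, we have $\langle m,a\rangle\le0$ whenever $\langle m,a^0\rangle\le0$. This means $a\in\kappa$. Therefore $\xi(Y)\le\eta(Y)$, with equality exactly when $a\in\sigma$. ∎

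We fix such an $\varepsilon$.

### §2.2. Cutting the corners

**2.2.1.** For a proper rational parabolic subgroup $Q$, let $Z_Q\subset D'$ be the set of $r$ such that $Q=P(Y_\rho(a))$ for some graded orbit $\rho$ at $r$ and some $a\ge0$. Each $\rho$ gives finitely many such subgroups. So, by Lemma 1.1.4 (i), $Z_Q$ is a finite union of $Q_{\mathbf R}$-orbits.

**Lemma 2.2.2.** *There are $Q_{\mathbf R}$-invariant real analytic functions $\phi_Q$ on $D'$ and $Q_{\mathbf R}$-invariant locally constant maps*
$$o_Q:\{\phi_Q\le0\}\to Q_{\mathbf R}\backslash Z_Q,$$
*compatible with conjugation by $G'^\circ_{\mathbf Q}$, with the following properties.*

1. *On $Z_Q$ we have $\phi_Q<0$, and $o_Q$ is the projection.*
2. *If $P\subset Q$, then $\phi_Q>0$ on $Z_P\smallsetminus Z_Q$.*
3. *For any $P$ and $r$, the functions $\phi_Q$ with $Q\supset P$ and $\phi_Q(r)=0$ have linearly independent differentials at $r$.*

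*Proof.* It suffices to treat the subgroups $Q$ containing a fixed minimal one, and then conjugate.

Fix $r_0$ and put $K=K_{r_0}$. Then $D'=Q_{\mathbf R}\times^{Q_{\mathbf R}\cap K}Kr_0$, so $Q_{\mathbf R}\backslash D'$ is compact Hausdorff. The map $r\mapsto T_r$ embeds $Kr_0$ in a real representation of $K$. Finitely many invariant polynomials separate the orbits of the compact group $Q_{\mathbf R}\cap K$. Taking sums of squares and products gives a $Q_{\mathbf R}$-invariant analytic function $d_Q\ge0$ on $D'$ with zero set $Z_Q$.

Put $\phi_Q=d_Q-\varepsilon_Q$ with $\varepsilon_Q>0$ small. The image of $\{\phi_Q\le0\}$ in $Q_{\mathbf R}\backslash D'$ then lies in a union of disjoint neighborhoods of the points of $Q_{\mathbf R}\backslash Z_Q$. This defines $o_Q$ and gives (1).

The union of the $Z_P$ for $P\subset Q$ meets finitely many $Q_{\mathbf R}$-orbits, since these $P$ form finitely many $Q_{\mathbf Q}$-conjugacy classes. So (2) holds for small $\varepsilon_Q$. By Sard's theorem, (3) holds for almost every tuple $(\varepsilon_Q)_Q$. ∎

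**2.2.3.** For $P\subset Q$, the function $\phi_Q$ descends to $e(P)$. Hence it extends analytically to a neighborhood of $F_Q$ in $M_0$. The map $D'\to Q_{\mathbf R}\backslash D'$ likewise extends continuously. Put
$$C_Q=F_Q\cap\{\phi_Q=0\}.$$
Near a point of $e(P)$, the $u_\alpha$ and those $\phi_Q$ which vanish there are part of a coordinate system, by Lemma 2.2.2 (3). In it, all $F_Q$ and $C_Q$ are coordinate subspaces. The $C_Q$ in one conjugacy class are disjoint.

Order the conjugacy classes. For each class in turn, take the real oriented blow-up along the strict transforms of its $C_Q$. Call the result $M_1$.

Explicitly, the blow-up of $\{x_j=0\ (j\in A)\}$ has charts indexed by $j_0\in A$ and a sign:
$$x_{j_0}=\pm z,\qquad x_j=zx_j'\quad(j\in A\smallsetminus\{j_0\}),\qquad z\ge0.$$
The minus sign occurs only if $x_{j_0}$ is not a boundary coordinate. Strict transforms of coordinate subspaces are again coordinate subspaces, so the process is defined.

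Thus $M_1$ is a real analytic manifold with corners with interior $D'$, and $G'^\circ_{\mathbf Q}$ acts on it. The map $M_1\to M_0$ is proper, and is an isomorphism off $\bigcup C_Q$.

**2.2.4.** For $x\in M_1$, let $B(x)$ be the set of germs of boundary hypersurfaces at $x$. The strict transform $\tilde F_Q$ is the intersection of the strict transforms of the hypersurfaces $u_\alpha=0$, for $\alpha\in\Delta(Q)$. So $\Delta(Q)\subset B(x)$ for $x\in\tilde F_Q$.

The coordinate $\phi_Q$ is involved only in the blow-up of $C_Q$. At that step, the only charts which meet the strict transform of $F_Q$ are those with $\phi_Q=\pm z$. Hence, near any point of $\tilde F_Q$, the function $\phi_Q$ is either nowhere zero or, up to sign, a boundary coordinate. It follows that
$$\tilde F_Q^-=\{x\in\tilde F_Q\mid\phi_Q\le0\text{ near }x\}$$
is open and closed in $\tilde F_Q$. The map $o_Q$ induces a locally constant map $\tilde F_Q^-\to Q_{\mathbf R}\backslash Z_Q$.

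### §2.3. Definition of $\bar D$

**2.3.1.** Fix an integer $c\ge1$ such that, for all $P$, the lifts of the elements of $c\,\mathbf Z^{\Delta(P)}$ have integer eigenvalues on ${\rm gr}^W$. Fix $\Lambda$ larger than the value of $\xi$ on $c$ times any basis vector of $\mathbf R^{\Delta(P)}$, in each of the finitely many cases of Proposition 2.1.3.

For $x\in M_1$, we *mark* the following vectors in $\mathbf N^{B(x)}$.

(a) We mark $c$ times each basis vector, with height $\Lambda$ and exponent $0$.

(b) For each $Q$ with $x\in\tilde F_Q^-$, choose $r$ in the orbit $o_Q(x)$. We mark the vertices at $r$ in the interior of $\mathfrak a^+_{Q,r}$, with their heights and exponents. They are viewed in $\mathbf N^{\Delta(Q)}\subset\mathbf N^{B(x)}$, and do not depend on $r$.

For $x'$ near $x$ we have $B(x')\subset B(x)$. By 2.2.4, the marked vectors at $x'$ are exactly the marked vectors at $x$ supported in $B(x')$.

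**2.3.2.** Consider the cone in $\mathbf R^{B(x)}\times\mathbf R$ generated by $(0,1)$ and the pairs (marked vector, height). Its lower faces project to a fan with support $\mathbf R_{\ge0}^{B(x)}$. For each ray, we take as its *generator* the sum of the marked vectors on the corresponding lower edge, and as its exponent the sum of their exponents.

Next, star subdivide every non-simplicial cone of this fan at the sum of its generators, in order of decreasing dimension. Each new ray has that sum as generator and has exponent $0$.

The result is a simplicial fan $\mathcal F(x)$ which retains all simplicial cones of the first fan. For $x'$ near $x$, the fan $\mathcal F(x')$, with its generators and exponents, is the restriction of $\mathcal F(x)$.

**2.3.3.** Let $M_2\to M_1$ be the generalized blow-up defined by these fans ([KM], Theorem 6.2). We recall the construction, which is real analytic.

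Near $x$, identify $M_1$ with an open subset of $\mathbf R_{\ge0}^B\times\mathbf R^k$, where $B=B(x)$. A cone with generators $\mu_1,\dots,\mu_d$ gives the chart
$$\bigl(\mathbf R^B_{>0}\times^{\mathbf R^d_{>0}}\mathbf R^d_{\ge0}\bigr)\times\mathbf R^k,$$
where $\mathbf R^d_{>0}$ maps to $\mathbf R^B_{>0}$ by $z\mapsto\prod z_l^{\mu_l}$. These charts glue along faces to a manifold with corners. It is homeomorphic to $|{\rm toric}|(\mathcal F(x))\times\mathbf R^k$, and hence is Hausdorff and proper over $\mathbf R^B_{\ge0}\times\mathbf R^k$.

A change of coordinates multiplies the boundary coordinates by positive units. It lifts analytically, because $\mathbf R^B_{>0}$ acts analytically on the charts.

So $M_2$ is a real analytic manifold with corners with interior $D'$. The group $G'^\circ_{\mathbf Q}$ acts on it, and $\pi:M_2\to M_0$ is proper. Each boundary hypersurface of $M_2$ has an exponent.

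**Lemma 2.3.4.** *Let $(\rho,r,\sigma)$ be a corner datum, and let $x\in e(P)$ be the class of $r$. Then $M_1\to M_0$ is an isomorphism near $x$. The fan $\mathcal F(x)$ contains the cone $Y_\rho(\sigma)$, with generators $Y_\rho(a^l)$ and exponents $\sum_ja^l_j$.*

*Proof.* If $P=G'^\circ$ there is nothing to prove. Otherwise $r\in Z_P$. By Lemma 2.2.2, for proper $Q\supset P$ we have $\phi_Q(r)\ne0$, and $\phi_Q(r)<0$ exactly when $r\in Z_Q$.

Thus $x$ lies in no $C_Q$, and the vectors 2.3.1 (b) at $x$ are precisely the vertices at $r$ in $\mathfrak a^+_{P,r}$. By Proposition 2.1.3 and the choice of $\Lambda$, some lower face carries exactly the $Y_\rho(a^l)$. These are linearly independent, so their cone is not subdivided. ∎

Over a neighborhood of $x$, the chart of $M_2$ for this cone is therefore
$$D'\times^{\mathbf R^d_{>0}}\mathbf R^d_{\ge0},\tag{1}$$
where $z\in\mathbf R^d_{>0}$ acts by the geodesic action of the class of $\tilde\rho(\prod z_l^{a^l})$ in $A_P$.

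**2.3.5.** The spaces $\mathcal L(r)$ form a graded vector bundle on $D'$. The geodesic action lifts to it by $u*(r,\delta)=(u_rr,{\rm Ad}(u_r)\delta)$. Applying $\times^{A_P}\mathbf R_{\ge0}^{\Delta(P)}$ extends it to a $G'_{\mathbf Q}$-equivariant graded bundle $\mathcal E$ on $M_0$, as in [KNU1], §8. Let $\bar{\mathcal E}$ be the associated $\bar L$-bundle.

On a coordinate neighborhood $O\subset M_2$ with boundary coordinates $z_l$ of exponents $e_l$, put $\omega_O=\prod z_l^{e_l}$. Embed the part of $D$ over $O$ by
$$s\theta(r,\delta)\longmapsto\bigl(s,\ r,\ \omega_O(r)^{-1}\circ\delta\bigr)\in{\rm spl}(W)\times(\pi^*\bar{\mathcal E})|_O.\tag{1}$$
On an overlap, $\omega_O/\omega_{O'}$ is a positive analytic unit. So these spaces glue. **We define $\bar D$ to be the resulting space.** It is a real analytic manifold with corners with interior $D$, and an $\bar L$-bundle over ${\rm spl}(W)\times M_2$.

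**2.3.6.** *Proof of Theorem A (i).* The exponents are invariant, so the action of $G^\circ_{\mathbf Q}$ extends to $\bar D$. The map $\bar D\to{\rm spl}(W)\times M_0$ is equivariant and proper.

The kernel of $\Gamma\to G'_{\mathbf Z}$ acts properly on ${\rm spl}(W)$, and the image acts properly on $M_0$. Both actions are cocompact if $\Gamma$ has finite index. The same assertions follow for the action of $\Gamma$ on the product, and hence on $\bar D$. A neat group is torsion free, so its proper action is free. ∎

## §3. Relation of $\bar D$ with $D_{{\rm SL}(2)}$

### §3.1. Local properties

**3.1.1.** We state the local description in [KNU2], Theorem 3.4.4.

Let $p\in D_{{\rm SL}(2)}$, and let $\mathbf r$ be a point of its torus orbit. Put $r=\mathbf r({\rm gr}^W)$, $s={\rm spl}_W(\mathbf r)$ and $L=\mathcal L(r)$. Let $\rho$ be the corresponding graded orbit at $r$, of rank $n$. Choose subspaces $R,S$ with
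$$\mathfrak g'=R\oplus Y_\rho(\mathbf R^n)\oplus{\rm Lie}\,K_r,\qquad{\rm Lie}\,K_r=S\oplus{\rm Lie}\,K_r',\qquad R=\sum_mR\cap(\mathfrak g'_m+\mathfrak g'_{-m}).$$

Consider the tuples
$$(t,f,g,h,k,\delta,v)\in\mathbf R^n_{\ge0}\times(\mathfrak g')^3\times S\times\bar L\times\mathfrak g_{\mathbf R,u}$$
with $f,g,h,k$ small which satisfy the following conditions. Here $J=\{j\mid t_j=0\}$, and $m_J$ is the restriction of $m$ to $J$.

1. $g_m=0$ unless $m_J=0$; $f_m=0$ unless $m_J\le0$; $h_m=0$ unless $m_J\ge0$.
2. If $m_J=0$, then $g_m=t^{-m}f_m$ and $h_m=t^{-m}g_m$.
3. $g\in R$, and $f_m+h_{-m}\in R$ for all $m$.
4. $\exp(k)r$ lies in the orbit of $r$ under the stabilizer in $K_r$ of the filtrations indexed by $J$.

This set, with the restricted analytic functions, is isomorphic to an open neighborhood of $p$ in $D^{II}_{{\rm SL}(2)}$. At $p$, all coordinates other than $\delta$ vanish. For $t>0$ and $\delta\in L$, the corresponding point of $D$ is
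$$\exp(v)\,s\,\theta\bigl(\gamma r,\ (t_1\cdots t_n)\circ{\rm Ad}(\gamma)\delta\bigr),\qquad\gamma=\tilde\rho(t)\exp(g)\exp(k).\tag{5}$$
If (3) is dropped, formula (5) still extends to a continuous map into $D^{II}_{{\rm SL}(2)}$.

Normalize $\beta$ by $\beta(r)=1$. Then $\beta=t\cdot\beta(\exp(g)\exp(k)r)$. The log structure is generated by the $t_j$ and the boundary coordinate of $\bar L$.

**3.1.2.** The fiber of $D^{II}_{{\rm SL}(2)}[\Sigma]$ over $p$ is the union of the toric strata of the cones $\sigma\in\Sigma_\rho$ which meet $\mathbf R^n_{>0}$. Let $q(p,\mathbf r,\sigma)$ be the point whose toric coordinate is the base point of the stratum of $\sigma$.

Moving $\mathbf r$ in its torus orbit translates $t$. So every point of the fiber has this form. The point is unchanged if $\mathbf r$ is moved by an element of $\exp({\rm span}\,\sigma)\subset\mathbf R^n_{>0}$.

**Proposition 3.1.3.** *Near $q=q(p,\mathbf r,\sigma)$, the set $D$ is dense in $D^{II}_{{\rm SL}(2)}[\Sigma]$, and its identity map extends to an embedding into $\bar D$. The neighborhood can be taken to include all values of $\delta$ and $v$. The image of $q$ in ${\rm spl}(W)\times M_2$ is $(s,[r,0])$, in the chart 2.3.4 (1).*

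*Proof.* We use the notation of 2.1.2. Write ${\rm Lie}\,P=\mathfrak n\oplus\mathfrak l$, where $\mathfrak n$ and $\mathfrak l$ are the negative and zero parts for ${\rm ad}\,Y^0$. Let $R_0$ consist of the self-adjoint elements of $\mathfrak l$ orthogonal to $Y_\rho(\mathbf R^n)$. We take $R=\mathfrak n\oplus R_0$, which satisfies the requirements of 3.1.1.

Extend $a^1,\dots,a^d$ to a basis $a^1,\dots,a^n$ of $\mathbf Z^n$. The toric chart of $\sigma$ has coordinates $z=(z',z'')\in\mathbf R^d_{\ge0}\times\mathbf R_{>0}^{n-d}$, with
$$t=t't'',\qquad t'=\prod_{l\le d}z_l^{a^l},\qquad t''=\prod_{l>d}z_l^{a^l}.$$
At $q$ we have $z=(0,1)$. For a weight $m$ with $\langle m,a^0\rangle\le0$, the monomial $t^{-m}$ is analytic on this chart.

**Claim.** *At every point over this chart, $f,g,h\in{\rm Lie}\,P$. Moreover $g_m=t^{-m}f_m$ and $h_m=t^{-2m}f_m$ whenever $\langle m,a^0\rangle\le0$.*

Let $a'$ be the sum of the $a^l$ with $z_l=0$. Its support is $J$. Let $m$ be a weight with $\langle m,a^0\rangle\le0$. Then $\langle m,a'\rangle\le0$, so there are three cases.

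- If $m_J$ has entries of both signs, all components of $f,g,h$ of degrees $\pm m$ vanish, by (1).
- If $m_J=0$, the formulas follow from (2). If also $\langle m,a^0\rangle<0$, then $g_{-m}=0$ by (3), and so $f_{-m}=h_{-m}=0$ by (2).
- If $m_J\le0$ and $m_J\ne0$, then $t^{-m}=0$ at the point. By (1), $g_m=h_m=f_{-m}=g_{-m}=0$. Here $\langle m,a^0\rangle<0$, so $h_{-m}=0$ by (3).

This proves the claim.

Put $X={\rm Ad}(\tilde\rho(t''))^{-1}f$. It has the same $\mathfrak l$-component as $g$, so $X\in R$. By the claim, $f,g,h$ are analytic functions of $(z,X)$.

Hence $(z,X,k,\delta,v)$ embeds a neighborhood of $q$ into the manifold with corners $\Omega\times\bar L\times\mathfrak g_{\mathbf R,u}$. Here $\Omega$ is a small neighborhood of $(0,1,0,0)$ in $\mathbf R^d_{\ge0}\times\mathbf R^{n-d}_{>0}\times R\times S$. The image contains all points with $z'>0$, since conditions (1)–(4) hold for them. In particular $D$ is dense.

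Put $y=\tilde\rho(t'')\exp(X)\exp(k)$. In (5) we have
$$\gamma=\tilde\rho(t'')\exp(X)\,\tilde\rho(t')\exp(k).$$
The geodesic action commutes with $\tilde\rho(t'')\exp(X)\in P_{\mathbf R}$, and the Hodge metrics at $r$ and $\exp(k)r$ agree. Therefore
$$(\gamma r,{\rm Ad}(\gamma)\delta)=\tilde\rho(t')*(yr,{\rm Ad}(y)\delta).$$

By the decompositions in 3.1.1, the map $(z'',X,k)\mapsto yr$ parametrizes a slice at $r$ for the action of $\mathbf R^d_{>0}$. After shrinking $\Omega$, the map $(z,X,k)\mapsto[yr,z']$ thus identifies $\Omega$ with an open subset $O$ of the chart 2.3.4 (1).

By Lemma 2.3.4 we may take $\omega_O=\prod_jt'_j$. Trivialize $\pi^*\mathcal E$ over $O$ by ${\rm Ad}(y)$ and the geodesic action. Then the composite of (5) with 2.3.5 (1) has components
$$\exp(v)s\in{\rm spl}(W),\qquad[yr,z']\in O,\qquad\Bigl(\prod_jt_j''\Bigr)\circ\delta\in\bar L.$$
Since $\prod_jt_j''$ is a positive unit, this is an isomorphism of $\Omega\times\bar L\times\mathfrak g_{\mathbf R,u}$ onto the part of $\bar D$ over $O$. ∎

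### §3.2. Global properties

**3.2.1.** *Proof of Theorem A (ii).* Since $D$ is dense and $\bar D$ is Hausdorff, the maps of Proposition 3.1.3 glue to an equivariant immersion $\iota$. It remains to prove injectivity.

Suppose that $q_i=q(p_i,\mathbf r_i,\sigma_i)$, for $i=1,2$, have the same image. The image in $M_2$ determines $P$, the generators of a cone in $\mathfrak a_P$, and the orbit of $r_i$ under the corresponding group $\mathbf R^d_{>0}$. Moving $\mathbf r_2$ by $\exp({\rm span}\,\sigma_2)$, we may assume $r_1=r_2$.

After renumbering, $Y_{\rho_1}(a_1^l)=Y_{\rho_2}(a_2^l)$ for all $l$. Summing over $l$ and applying Lemma 1.1.3 gives $\rho_1=\rho_2$, and then $\sigma_1=\sigma_2$. The splittings $s_1,s_2$ also agree.

Thus $q_1$ and $q_2$ lie in the same chart of Proposition 3.1.3 and differ at most in $\delta$. Since $\iota$ is injective on this chart, $q_1=q_2$. ∎

**3.2.2.** *Proof of Theorem A (iii).* The first assertion is Lemma 1.2.3 (1). For the second, let $p$ be parabolic and put $\Phi=\overline{\mathcal W}(p)$. By regularity, $p$ has arbitrarily small neighborhoods $U$ which are closed in $D^{II}_{{\rm SL}(2)}(\Phi)$.

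By the proof of Proposition 3.1.3, $\iota(p)$ has an open neighborhood $V$ which lies over the chart 2.3.4 (1) and satisfies $V\cap D\subset U$. Let $p'$ be parabolic with $\iota(p')\in V$. We show $p'\in U$.

The cone of $\iota(p')$ is a face of the cone of $\iota(p)$. Its generators are thus among the classes of the $Y^{(j)}$ in $\mathfrak a_P^+$. The filtration of ${\rm gr}^W$ defined by such a class does not depend on the lift. Hence $\overline{\mathcal W}(p')\subset\Phi$.

Finally, $p'$ is a limit of points of $D$, which eventually lie in $V$ by continuity of $\iota$. Since $U$ is closed in $D^{II}_{{\rm SL}(2)}(\Phi)$, we get $p'\in U$. ∎

**3.2.3.** *Remark.* If $D^I_{{\rm SL}(2)}\ne D^{II}_{{\rm SL}(2)}$, then $D^I_{{\rm SL}(2)}$ embeds in no second countable space. Indeed, by [KNU2], 3.4.29–3.4.30, some $v\in\mathfrak g_{\mathbf R,u}$ fails to preserve a weight filtration of some point. The translates of this filtration by $\exp(\mathbf Rv)$ are uncountably many. So the open covering by the sets $D^I_{{\rm SL}(2)}(\Psi)$ has no countable subcovering. This is why Theorem A is stated for the structure $II$.

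### §3.3. Non-parabolic points

**3.3.1.** *Proof of Theorem B.* By assumption, some weight $m$ takes both signs on some $\sigma\in\Sigma'_\Phi$. Passing to a subset of $\Phi$, we may assume that $\sigma$ meets $\mathbf R^n_{>0}$. Choose an integral $a$ in the relative interior of $\sigma$ with $\langle m,a\rangle=0$.

By Lemma 1.1.4 (ii), there is a graded orbit $\rho$, at some $r$, with filtrations $\Phi$ and with $\tilde\rho$ rational. Use a rational splitting of $W$ to regard $D'$ as a subset of $D$ and $G'$ as a subgroup of $G$. Let $p$ be the resulting $\mathbf R$-split point of $D_{{\rm SL}(2)}$, and let $q$ be the base point of the stratum of $\sigma$ over $p$. Then
$$\lim_{z\to0}\tilde\rho(tz^a)r=q\qquad\text{for every }t\in\exp({\rm span}\,\sigma).\tag{1}$$

Let $U$ be a neighborhood of $q$. By 3.1.1 with condition (3) dropped, $U$ contains
$$\tilde\rho(t)\exp(g)\,k\,r\tag{2}$$
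whenever $t$ is near the base point of the stratum of $\sigma$, $k\in K_r$ is near $1$, and ${\rm Ad}(\tilde\rho(t))^jg$ is near $0$ for $j=0,\pm1$. This holds for $*=I$ as well as for $*=II$. Indeed, by [KNU2], 3.2.12, a family in $D'$ converges to $p$ in one topology if and only if it does in the other.

Let $C$ be the centralizer of $Y_\rho(a)$ in $G'^\circ$. It is a connected $\mathbf Q$-group, so $C_{\mathbf Q}$ is dense in $C_{\mathbf R}$. If $l'\in C_{\mathbf Q}$ is near $1$, then $l'\tilde\rho(z^a)r=\tilde\rho(z^a)l'r$ lies in $U$ for small $z$, by (2). Hence
$$l'q\in\bar U\qquad\text{for all }l'\in C_{\mathbf Q}\text{ near }1.\tag{3}$$

Take a non-zero rational $E\in\mathfrak g'_m$. It is nilpotent, and $E,E^*\in{\rm Lie}\,C$. For $\lambda>0$, put $k_\lambda=\exp(\lambda(E-E^*))\in K_r$. Choose $t\in\exp({\rm span}\,\sigma)$ with $t^m=1/\lambda$, which is possible because $m$ does not vanish on $\sigma$. Then
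$$l_\lambda:=\tilde\rho(t)k_\lambda\tilde\rho(t)^{-1}=\exp(E-\lambda^2E^*).$$

Fix $\lambda$ so small that $k_\lambda$ and $\exp(-E)l_\lambda$ are as near to $1$ as (2) and (3) require. With $t$ now fixed, choose $l=\exp(f)l_\lambda\in C_{\mathbf Q}$ with $f\in{\rm Lie}\,C$ sufficiently small. By (3), $lq\in\exp(E)\bar U$.

On the other hand, with $g={\rm Ad}(\tilde\rho(t))^{-1}f$ we have
$$l\,\tilde\rho(tz^a)r=\tilde\rho(tz^a)\exp(g)k_\lambda r.$$
The elements ${\rm Ad}(\tilde\rho(tz^a))^jg$ do not depend on $z$, and they tend to $0$ with $f$. By (2), this point lies in $U$ for small $z$. By (1), $lq\in\bar U$.

Thus $\bar U\cap\exp(E)\bar U\ne\emptyset$ for every $U$. Distinct points of a regular space have neighborhoods with disjoint closures. So every continuous map to a regular space identifies $q$ with $\exp(E)q$. The same argument applies to the non-zero rational multiples of $E$.

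Finally, $m$ has a positive entry, so $\exp(E)$ does not preserve $\Phi$. Hence $\exp(E)q\ne q$. ∎

**3.3.2.** *Proof of the equivalence of (1)–(5) in Theorem C.* Theorem A gives (1)⇒(2), and taking quotients gives (2)⇒(3).

Assume (3), so that the quotient is regular. The action of $\Gamma$ is proper by [KNU2], 3.5.17. So each $p$ has arbitrarily small open neighborhoods $U$, stable under its finite stabilizer, whose distinct translates are disjoint. Take a closed neighborhood of the image of $p$ inside the image of $U$. Its inverse image meets $U$ in a closed neighborhood of $p$. This proves (4).

The identity map gives (4)⇒(5).

If (1) fails, apply Theorem B to the trivial system. Under any continuous equivariant map to a regular space, the image of $q$ is fixed by the infinite group $\Gamma\cap\exp(\mathbf QE)$. So (5) fails. ∎

**3.3.3.** *Proof of the equivalence of (1) and (6).* Suppose (6) fails. Then a rational orbit on some $V={\rm gr}^W_w$ has constituents $S^k$ and $S^l$ with $1\le k<l$.

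Let one copy of ${\rm SL}(2)$ act on the $S^k$-isotypic part of $V$, and a second on its orthogonal complement. This is a graded orbit of rank two, conjugate to a rational one by Lemma 1.1.4 (iii). Its $\mathfrak g'$ contains $S^k\boxtimes S^l$, and so has the weight $(k,k-l)$. Thus (1) fails.

Conversely, suppose (6) holds and (1) fails. Pass to a face of rank two and to a single $V={\rm gr}^W_w$. Then $(Y_1,Y_2)$ has a joint eigenvalue $(x,-y)$ on $V\otimes V$ with $0<x<y$. By Lemma 1.1.4 (iii), condition (6) applies to each factor and to the diagonal.

Assume first that $V$ has a constituent $S^k\boxtimes S^l$ with $k,l\ge1$. On the diagonal it contains $S^{k+l}$ and $S^{k+l-2}$, so $k=l=1$. The three restrictions then force every constituent to be $S^1\boxtimes S^1$ or trivial. Hence $x\equiv y\bmod2$ and $y\le2$, which is impossible.

So the non-trivial constituents are $S^k\boxtimes S^0$ and $S^0\boxtimes S^k$, with a single value of $k$ by (6) for the diagonal. Both occur. We have $x\equiv y\equiv k\bmod2$ and $y\le k$, whence $k\ge3$.

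As a polarized Hodge structure, $S^k$ is the sum of $S^{k-2}(-1)$ and a structure of rank two. Use this to replace the action of the second factor on each $S^k$ by its action on $S^{k-2}(-1)$. The fixed space of the torus grows, so (6) applies to the new diagonal orbit. But that orbit has Jordan blocks of sizes $k+1$ and $k-1>1$, a contradiction. ∎

### §3.4. Examples

**3.4.1.** Condition (6) is checked on each ${\rm gr}^W_w$ separately, and is invariant under Tate twists.

*Weight one.* Only $S^0$ and $S^1$ occur, so (6) holds.

*Weight two, Hodge numbers $(a,b,a)$.* The smallest summands of types $S^1$ and $S^2$ have Hodge numbers $(1,2,1)$ and $(1,1,1)$. So (6) fails exactly when $a\ge2$, $b\ge3$ and the Witt index over $\mathbf Q$ is at least $3$.

*Weight three, Hodge numbers $(a,b,b,a)$.* Every non-trivial summand contributes to $b$, and those of types $S^2$ and $S^3$ contribute to $a$. The sum $S^3\oplus S^1(-1)$ has Hodge numbers $(1,2,2,1)$. So (6) fails exactly when $a\ge1$ and $b\ge2$.

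In particular, $D^{II}_{{\rm SL}(2)}$ itself embeds in $\bar D$ in all of Examples I–V of [KNU2].

**3.4.2.** The following example explains §2.2. Suppose that a graded piece has Hodge numbers $(2,2,2)$ and Witt index two, and let $P$ stabilize a rational isotropic plane. Over $e(P)$ there are orbits of rank one with two Jordan blocks of size $2$, and others with two blocks of size $3$.

Their vertices in $\mathfrak a_P$ are $\mu$ and $2\mu$, both of exponent $1$. The required rescaling function $\omega$ near the first family is thus the square of that near the second, although both lie over the same face of $M_0$.

## §4. Applications

### §4.1. Nilpotent orbits and period maps

**Theorem 4.1.1.** *Let $(N_1,\dots,N_n,F)$ generate a nilpotent orbit in the sense of [KNU2], 2.4.1, with rational weight filtrations on ${\rm gr}^W$. There are a neighborhood $U$ of $0$ in $\mathbf R^n_{\ge0}$ and a log modification $\tilde U\to U$, given by a finite subdivision of $\mathbf R^n_{\ge0}$, such that*
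$$t\longmapsto\exp\Bigl(\sum_jiy_jN_j\Bigr)F,\qquad y_j=\prod_{k\ge j}t_k^{-2},$$
*extends to a real analytic map $\tilde U\to\bar D$. Its value at any point over $0$ determines the class of the associated SL(2)-orbit. If that class is parabolic, one can take $\tilde U=U$.*

*Proof.* By [KNU2], Theorem 4.1.1, the map extends analytically to $U\to D^{II}_{{\rm SL}(2)}(\Phi)$. It sends $0$ to the associated class $p$, where $\Phi=\overline{\mathcal W}(p)$. The proof there shows that each component of $\beta$ pulls back to a positive unit times a monomial in $t$.

These monomials define a linear map $\mathbf R^n_{\ge0}\to\mathbf R^\Phi_{\ge0}$. Let $\tilde U$ be given by the inverse image of $\Sigma_\Phi$, which is trivial if $\Phi$ is parabolic. The map lifts to $\tilde U\to D^{II}_{{\rm SL}(2)}[\Sigma]$, and we compose it with the injection $\iota$. ∎

**Corollary 4.1.2.** *The identity of $D$ extends to a continuous injection $D^{II}_{{\rm SL}(2),\rm val}\to\bar D_{\rm val}$. For any weak fan $\Pi$ as in [KNU4], it extends to a continuous map $D^\sharp_{\Pi,[\rm val]}\to\bar D$.*

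*Proof.* A log modification does not change the valuative space. The map $\iota$ is injective, and the log structure of its source is the inverse image of that of $\bar D$. This gives the first map.

For the second, compose the first map with the projection $\bar D_{\rm val}\to\bar D$ and with the continuous map $D^\sharp_{\Pi,[\rm val]}\to D^I_{{\rm SL}(2),\rm val}\to D^{II}_{{\rm SL}(2),\rm val}$ given by [KNU4], Theorem 4.5.2. ∎

Thus, with $\bar D$ in place of $D_{\rm BS}$, the top arrow of the fundamental diagram of [KNU2], 0.2 is continuous in the mixed case as well.

### §4.2. Hodge filtrations at the boundary

Let $\mathcal O'$ be the sheaf obtained from $\mathcal O_{\bar D}\otimes\mathbf C$ by inverting the boundary coordinates. The following is the precise form of Theorem A (iv). It extends [KNU2], Theorem 4.3.2 to $\bar D$, by the method used there.

**Proposition 4.2.1.** *Each step of the universal Hodge filtration on $D$ extends to an $\mathcal O'$-submodule of $\mathcal O'\otimes H_0$ which is locally a direct summand.*

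*Proof.* Such an extension is unique, so we work near a point of $\bar D$ over $e(P)$. Let $z_l$ be the boundary coordinates of $M_2$ there. The $u_\alpha$ are positive units times monomials in the $z_l$. So the graded Hodge structure is
$$u*r_1,\qquad u=\prod_lz_l^{\mu_l},$$
where $\mu_l\in\mathfrak a_P$ and $r_1\in D'$ is analytic up to the boundary.

By 2.3.1 and 2.3.2, each $\mu_l$ is a sum of classes of vertices and of elements of $c\,\mathbf Z^{\Delta(P)}$. Its lift therefore has integer eigenvalues on ${\rm gr}^W$. Hence $u_{r_1}$ and its inverse have entries in $\mathcal O'$.

Let $z_0$ be the boundary coordinate of $\bar L$, or $1$ if we are in the interior of $\bar L$. By 2.3.5,
$$\delta=(\omega_Oz_0)\circ{\rm Ad}(u_{r_1})\delta_1,$$
with $\delta_1\in\mathcal L(r_1)$ analytic up to the boundary. Let $\gamma$ act on ${\rm gr}^W_w$ by $(\omega_Oz_0)^wu_{r_1}$. The Hodge filtration is then $s\gamma\,\theta(r_1,\delta_1)$. Here $\theta(r_1,\delta_1)$ is analytic up to the boundary, and $s\gamma$ is invertible over $\mathcal O'$. ∎
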